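\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\La}{\overline{\Lambda}}
\newcommand{\la}{\lambda}
\newcommand{\rh}{\overline{\rho}}
\newcommand{\Pp}{\overline{P}^{+}}
\newcommand{\Qp}{\overline{Q}^{+}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Fermionic Formula from Pascal's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hatayama, Kuniba, Okado, Takagi and Yamada proved that characters of a
simple Lie algebra $X_n$ which solve the $Q$-system and obey an asymptotic
condition have products that decompose by a fermionic formula.
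We give an elementary proof of their theorem for all $X_n$, under the
original hypotheses. The two sides satisfy the same linear recursion, and
each coefficient has an evident common zero. One induction then replaces the
changes of variables, residues, Jacobians and Lagrange inversion of the
earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Counting Bethe vectors under the string hypothesis produces sums of products
of binomial coefficients. Combinatorial completeness is the problem of
identifying these sums with multiplicities in tensor products.

The idea of this paper is visible for $sl(2)$. For $0\le 2M\le L$, the
irreducible module of dimension $L-2M+1$ occurs in $(\CC^2)^{\otimes L}$ with
multiplicity $\binom{L}{M}-\binom{L}{M-1}$. Bethe \cite{Be} found the
{\bf Fermionic formula}
$$
\binom{L}{M}-\binom{L}{M-1}
=\sum_{\{m\}}\prod_{j\ge1}\binom{p_j+m_j}{m_j},
\qquad p_j=L-2\sum_{k\ge1}\min(j,k)m_k,
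$$
where $m_j\ge0$ counts the strings of length $j$ and $\sum_j jm_j=M$.
Fix $M\ge1$, regard both sides as polynomials in $L$, and put $L=2M-1$, one
step outside the allowed range. The left side vanishes by the symmetry of
binomial coefficients. The right side vanishes term by term, because the
longest string has vacancy number $p_j=-1$. Such a common zero exists for
every $X_n$, and we shall use it as the initial condition of a recursion.

Kirillov \cite{Ki1,Ki2} treated type $A_n$, and Kirillov and Reshetikhin
\cite{KR} proposed fermionic formulae for general $X_n$.
The main theorem of Hatayama, Kuniba, Okado, Takagi and Yamada
\cite[Theorem 8.1]{HKOTY} derives the formula, with negative vacancy numbers
allowed, from the $Q$-system and an asymptotic condition.
Their proof truncates the sum at a level $l$, evaluates its generating
function by a tower of changes of variables, and solves the tower in terms of
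$Q$-functions. It then writes the sum as an $n$-fold residue, identifies a
Jacobian with the Weyl denominator, and lets $l\to\infty$.
Kuniba, Nakanishi and Tsuboi \cite{KN,KNT} gave the most transparent treatment
known to us; see also \cite[section 13]{KNS}. They apply multivariable
Lagrange inversion to finite $Q$-systems and pass to a limit. This expresses a
product of $Q$-functions as a ratio of two fermionic series, and the
denominator is identified separately, again through a Jacobian.
Nakajima \cite{N} and Hernandez \cite{H} proved the $Q$-system for the
Kirillov--Reshetikhin modules, and Di Francesco and Kedem \cite{DK} proved
that the terms with negative vacancy numbers cancel. These last three works
quote the passage from the $Q$-system to the fermionic formula.

Here we prove \cite[Theorem 8.1]{HKOTY} without evaluating any fermionic sum
or changing any variables. The only Lie theory needed is the Weyl character
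formula and its standard setting.

In section 2 we introduce the generating series $F$ of the fermionic forms,
allowing negative numbers of tensor factors as in \cite{KNT}.

In section 3 we normalize the $Q$-system and introduce the series $G$ on the
character side. We also check that the asymptotic condition, which is stated
pointwise, holds coefficientwise. This is the only analytic step, and it is
unnecessary under the formal convergence hypothesis used in \cite{KN,H}.

In section 4 we show that $F$ and $G$ obey the same recursion, $F$ by
Pascal's rule and $G$ by the $Q$-system. The recursion itself is not new. For
genuine tensor products it is the case $q=1$ of \cite[Theorem 6.1]{HKOTY}
(see \cite{SW} for $A_n$), and it serves there for the converse implication,
from the fermionic formula to the $Q$-system. Difference equations for series
of this kind also occur in \cite{AI}.

In section 5 we exhibit the common zero and conclude that $F=G$.
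Proving a binomial identity from a recursion and one special value is a
classical device, as is extending an identity from non-negative integers by
polynomiality (cf.\ \cite[Chapter 5]{GKP}). What we add is the choice of the
special value, which makes these two devices sufficient.

\section{Fermionic forms}

\subsection{Preliminaries}
Let $X_n$ be any finite dimensional complex simple Lie algebra, with simple
roots $\alpha_a$ and fundamental weights $\La_a$ $(1\le a\le n)$.
The invariant form takes the value $(\alpha|\alpha)=2$ on long roots. Put
$$
t_a=\frac{2}{(\alpha_a|\alpha_a)}\in\{1,2,3\},\qquad
C_{ab}=t_a(\alpha_a|\alpha_b),\qquad \rh=\sum_a\La_a ,
$$
and write $a\sim b$ if $C_{ab}<0$. A weight $\mu$ equals $\sum_a\mu_a\La_a$
with $\mu_a=t_a(\alpha_a|\mu)\in\Z$. In particular
$\alpha_a=\sum_bC_{ba}\La_b$. Let $\Pp=\sum_a\Z_{\ge0}\La_a$ and
$\Qp=\sum_a\Z_{\ge0}\alpha_a$, and let $\hgt(\sum_ac_a\alpha_a)=\sum_ac_a$.
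The irreducible module with highest weight $\la\in\Pp$ is $V(\la)$. Set
$$
x_a=e^{\La_a},\qquad y_a=e^{-\alpha_a},\qquad
\Delta=\prod_{\alpha>0}(1-e^{-\alpha}).
$$
The Weyl character formula reads
\begin{equation}\label{eq:weyl}
e^{\rh}\Delta\,\ch V(\la)=\sum_w\det w\;e^{w(\la+\rh)},
\end{equation}
with $w$ running over the Weyl group. For
$f\in\CC[[y]]=\CC[[y_1,\dots,y_n]]$ we denote the coefficient of $e^{-\mu}$ by
$f_\mu$. It is zero for $\mu\notin\Qp$.

\subsection{Generating series}
Let $H=\{(a,j)\mid 1\le a\le n,\ j\ge1\}$. Let $\Gamma$ be the additive group
of integer arrays $\gamma=(\gamma^{(a)}_j)_{(a,j)\in H}$ such that, for each
$a$, $\gamma^{(a)}_j$ has a constant value $\gamma^{(a)}_\infty$ for large
$j$. Define $g_{a,j},\varepsilon_{a,j},\kappa_{a,j}\in\Gamma$ by
\begin{gather*}
(g_{a,j})^{(b)}_k=\delta_{ab}\min(j,k),\qquad
(\varepsilon_{a,j})^{(b)}_k=\delta_{ab}\delta_{jk},\\
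(\kappa_{a,j})^{(b)}_k=(\alpha_a|\alpha_b)\min(t_bj,t_ak).
\end{gather*}
With $g_{a,0}=0$ one has
\begin{equation}\label{eq:eps}
\varepsilon_{a,j}=2g_{a,j}-g_{a,j-1}-g_{a,j+1}.
\end{equation}
Every $\gamma\in\Gamma$ is uniquely a finite sum
\begin{equation}\label{eq:nu}
\gamma=\sum_{(a,j)\in H}\nu^{(a)}_jg_{a,j},\qquad \nu^{(a)}_j\in\Z,
\end{equation}
namely with
$\nu^{(a)}_j=2\gamma^{(a)}_j-\gamma^{(a)}_{j-1}-\gamma^{(a)}_{j+1}$, where
$\gamma^{(a)}_0=0$.

For $p\in\Z$ and $m\in\Z_{\ge0}$ let $\binom{p+m}{m}=(p+1)\cdots(p+m)/m!$,
whatever the sign of $p$. For $\gamma\in\Gamma$ define
\begin{align}
F(\gamma)&=\sum_{\{m\}}\prod_{(a,j)\in H}
\binom{p^{(a)}_j+m^{(a)}_j}{m^{(a)}_j}\,y_a^{\,jm^{(a)}_j}\in\CC[[y]],
\label{eq:F}\\
p&=p(\gamma,m)=\gamma-\sum_{(b,k)\in H}m^{(b)}_k\kappa_{b,k}.
\label{eq:p}
\end{align}
Here $m=(m^{(a)}_j)$ ranges over all finitely supported arrays of non-negative
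integers. The coefficient $F(\gamma)_\mu$ is the finite sum over those $m$ with
$\sum jm^{(a)}_j\alpha_a=\mu$. For $\nu$ and $\gamma$ related by
(\ref{eq:nu}), the fermionic form is
\begin{equation}\label{eq:N}
N(\nu,\la)=F(\gamma)_{\omega-\la},\qquad
\omega=\sum_{(a,j)\in H}j\nu^{(a)}_j\La_a .
\end{equation}
When all $\nu^{(a)}_j\ge0$, this is term by term the sum $N_\infty(W,\la,1)$ of
\cite[section 4]{HKOTY} for
$W=\bigotimes_{a,j}(W^{(a)}_j)^{\otimes\nu^{(a)}_j}$.

\section{$Q$-system}

\subsection{Definition and normalization}
For $(a,j)\in H$ let $S(a,j)$ be the list, with repetitions, of the pairs
$$
(b,i),\qquad b\sim a,\quad
i=\left\lfloor\frac{|C_{ba}|j+r}{|C_{ab}|}\right\rfloor,\quad
r=0,\dots,|C_{ab}|-1 .
$$
The $Q$-system is
\begin{equation}\label{eq:Q}
Q^{(a)}_0=1,\qquad
\bigl(Q^{(a)}_j\bigr)^2=Q^{(a)}_{j+1}Q^{(a)}_{j-1}
+\prod_{(b,i)\in S(a,j)}Q^{(b)}_i\quad(j\ge1).
\end{equation}

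\begin{lemma}\label{lem:S}
With both sums taken over $(b,i)\in S(a,j)$,
$$
j\alpha_a=2j\La_a-\sum i\La_b,\qquad
\kappa_{a,j}=2g_{a,j}-\sum g_{b,i}.
$$
\end{lemma}
\begin{proof}
Fix $b\sim a$. The corresponding $|C_{ab}|$ integers $i$ add up to
$|C_{ba}|j$, which gives the first identity. They differ by at most one, so for
any integer $k$ they are all $\le k$ or all $\ge k$. Hence
$$
\sum_i\min(i,k)=\min(|C_{ba}|j,|C_{ab}|k)=-(\kappa_{a,j})^{(b)}_k .
$$
In the remaining entries $(b,k)$, both sides of the second identity are
$2\min(j,k)$ if $b=a$, and $0$ otherwise.
\end{proof}

From now on $\{Q^{(a)}_j\mid 1\le a\le n,\ j\ge0\}$ is a family with the three
properties assumed in \cite[Theorem 8.1]{HKOTY}:
\begin{enumerate}
\item[(A)] $Q^{(a)}_j$ is a $\CC$-linear combination of the $\ch V(\la)$ with
$\la\in(j\La_a-\Qp)\cap\Pp$, in which $\ch V(j\La_a)$ has coefficient $1$.
\item[(B)] The $Q$-system (\ref{eq:Q}) holds.
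\item[(C)] $\lim_{j\to\infty}Q^{(a)}_j/Q^{(a)}_{j+1}=x_a^{-1}$ at each point
$x\in(\CC^\times)^n$ where $|e^{\alpha_1}|,\dots,|e^{\alpha_n}|>1$.
\end{enumerate}
By (A), $R^{(a)}_j=x_a^{-j}Q^{(a)}_j$ is a polynomial in $y$ with constant
term $1$. By (B) and {\sc Lemma} \ref{lem:S},
\begin{equation}\label{eq:R}
\bigl(R^{(a)}_j\bigr)^2=R^{(a)}_{j+1}R^{(a)}_{j-1}
+y_a^{\,j}\prod_{(b,i)\in S(a,j)}R^{(b)}_i .
\end{equation}
Since $R^{(a)}_j$ is invertible in $\CC[[y]]$, we may set, for every
$\gamma\in\Gamma$ written as in (\ref{eq:nu}),
\begin{equation}\label{eq:G}
G(\gamma)=\Delta\prod_{(a,j)\in H}\bigl(R^{(a)}_j\bigr)^{\nu^{(a)}_j}
\in\CC[[y]].
\end{equation}

\subsection{Asymptotic property}
Put $v^{(a)}_j=R^{(a)}_{j+1}/R^{(a)}_j$ for $j\ge0$. Property (C) says that
$v^{(a)}_j\to1$ at each $y$ with $0<|y_1|,\dots,|y_n|<1$.

\begin{lemma}\label{lem:conv}
As $j\to\infty$, $v^{(a)}_j\to1$ coefficientwise in $\CC[[y]]$.
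\end{lemma}
\begin{proof}
It is enough to prove uniform convergence on a polydisc $U$ about $y=0$.
The limit is then $1$ by (C) and continuity, and the Taylor coefficients
converge by Cauchy's estimates. Choose $U$ so small that $|y_b|\le1/160$ and
$|v^{(b)}_0-1|\le1/4$ on $U$ for all $b$. We show by induction on
$j/t_a\in\frac16\Z_{\ge0}$ that $v^{(a)}_j$ is holomorphic on $U$, with
$$
|v^{(a)}_j-1|\le\tfrac12,\qquad
|v^{(a)}_j-v^{(a)}_{j-1}|\le5^{-j}\quad(\text{the latter for }j\ge1).
$$
The case $j=0$ is clear. For $j\ge1$, (\ref{eq:R}) gives
$$
v^{(a)}_{j-1}-v^{(a)}_j
=y_a^{\,j}\,\frac{\prod_{(b,i)\in S(a,j)}R^{(b)}_i}{R^{(a)}_jR^{(a)}_{j-1}} .
$$
Substitute $R^{(b)}_i=v^{(b)}_0\cdots v^{(b)}_{i-1}$ throughout. The fraction
becomes a product of at most $j\sum_b|C_{ba}|\le5j$ factors
$(v^{(b)}_k)^{\pm1}$. Each has $k/t_b<j/t_a$, because
$i-1<|C_{ba}|j/|C_{ab}|=t_bj/t_a$ for $(b,i)\in S(a,j)$. By induction each
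factor is holomorphic and of modulus at most $2$. Thus
$|v^{(a)}_j-v^{(a)}_{j-1}|\le(2^5/160)^j=5^{-j}$, and
$|v^{(a)}_j-1|\le\frac14+\sum_{k\ge1}5^{-k}=\frac12$. This completes the
induction, and the bound $5^{-j}$ gives uniform convergence.
\end{proof}

\section{Recursion relation}

\begin{proposition}\label{pr:rec}
For all $\gamma\in\Gamma$ and $(a,j)\in H$, both $Z=F$ and $Z=G$ satisfy
\begin{equation}\label{eq:rec}
Z(\gamma)=Z(\gamma-\varepsilon_{a,j})+y_a^{\,j}\,Z(\gamma-\kappa_{a,j}).
\end{equation}
\end{proposition}
\begin{proof}
For $G$, multiply (\ref{eq:R}) by $G(\gamma)/(R^{(a)}_j)^2$ and use
(\ref{eq:eps}) and {\sc Lemma} \ref{lem:S}.

For $F$, split the $(a,j)$ factor in (\ref{eq:F}) by Pascal's rule
$$
\binom{p+m}{m}=\binom{(p-1)+m}{m}+\binom{p+(m-1)}{m-1},
$$
which holds for all $p\in\Z$, the last term being absent when $m=0$.
By (\ref{eq:p}),
$$
p(\gamma,m)-\varepsilon_{a,j}=p(\gamma-\varepsilon_{a,j},m),\qquad
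p(\gamma,m)=p(\gamma-\kappa_{a,j},m-\varepsilon_{a,j}).
$$
So the first terms add up to $F(\gamma-\varepsilon_{a,j})$. The second terms,
with $m-\varepsilon_{a,j}$ as the summation variable, add up to
$y_a^{\,j}F(\gamma-\kappa_{a,j})$.
\end{proof}

\section{Combinatorial completeness}

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem 8.1]{HKOTY}}]\label{th:main}
Let $X_n$ be arbitrary and let $\{Q^{(a)}_j\}$ satisfy {\rm(A)}, {\rm(B)} and
{\rm(C)}. For any finitely supported array of integers $\nu^{(a)}_j\ge0$, with
$\omega$ as in {\rm(\ref{eq:N})},
\begin{equation}\label{eq:main}
\prod_{(a,j)\in H}\bigl(Q^{(a)}_j\bigr)^{\nu^{(a)}_j}
=\sum_{\la\in(\omega-\Qp)\cap\Pp}N(\nu,\la)\,\ch V(\la).
\end{equation}
\end{theorem}

\subsection{Proof of {\sc Theorem} \ref{th:main}}

\subsubsection{A common zero}
The following generalizes the value $L=2M-1$ of the introduction.

\begin{lemma}\label{lem:zero}
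Let $\mu=\sum_a\mu_a\La_a$ be a non-zero element of $\Qp$.
\begin{enumerate}
\item[(i)] If $\gamma^{(a)}_j=\mu_a-1$ for all $a$ and all $1\le j\le\hgt\mu$,
then $F(\gamma)_\mu=0$.
\item[(ii)] $\Bigl(\Delta\prod_a\bigl(R^{(a)}_1\bigr)^{\mu_a-1}\Bigr)_\mu=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $m$ satisfy $\sum km^{(b)}_k\alpha_b=\mu$, so that $m\ne0$. Among the
pairs with $m^{(a)}_j>0$, choose one with $j/t_a$ maximal. Then $j\le\hgt\mu$,
and $\min(t_bj,t_ak)=t_ak$ whenever $m^{(b)}_k>0$. Therefore
$$
p^{(a)}_j=\mu_a-1-\sum_{b,k}t_a(\alpha_a|\alpha_b)\,km^{(b)}_k
=\mu_a-1-t_a(\alpha_a|\mu)=-1 .
$$
As $m^{(a)}_j>0$, the $(a,j)$ binomial coefficient is zero. So every term of
$F(\gamma)_\mu$ vanishes.

(ii) For $s\in\Z^n$ put
$f(s)=\bigl(\Delta\prod_b(R^{(b)}_1)^{s_b}\bigr)_\mu$. This is a polynomial in
$s$, since in the binomial series
$(R^{(b)}_1)^{s_b}=\sum_k\binom{s_b}{k}(R^{(b)}_1-1)^k$ only the terms with
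$k\le\hgt\mu$ contribute. Because $\mu\in\Qp$ and $(\mu|\mu)>0$, there is an
$a$ with $(\alpha_a|\mu)>0$, that is, $\mu_a\ge1$. Fix $s_a=\mu_a-1\ge0$.

Suppose that all the other $s_b$ are non-negative too. By (A) and
(\ref{eq:weyl}), $e^{\rh}\Delta\prod_b(Q^{(b)}_1)^{s_b}$ is then a Laurent
polynomial which changes sign under the reflection in $\alpha_a$. The number
$f(s)$ is its coefficient at the weight $\sum_b(s_b+1-\mu_b)\La_b$. This weight
has no $\La_a$ component, so the reflection fixes it, and $f(s)=0$.
A polynomial in the variables $s_b$ $(b\ne a)$ which vanishes on
$\Z_{\ge0}^{n-1}$ is zero. Hence $f(\mu_1-1,\dots,\mu_n-1)=0$.
\end{proof}

\subsubsection{Comparison of $F$ and $G$}

\begin{proposition}\label{pr:FG}
$F(\gamma)=G(\gamma)$ for all $\gamma\in\Gamma$.
\end{proposition}
\begin{proof}
Let $D=F-G$. We prove that $D(\gamma)_\mu=0$ for all $\gamma$, by induction on
the height of $\mu\in\Qp$. Both series have constant term $1$, so let
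$\mu\ne0$. By {\sc Proposition} \ref{pr:rec} and the induction hypothesis,
$$
D(\gamma)_\mu-D(\gamma-\varepsilon_{a,j})_\mu
=D(\gamma-\kappa_{a,j})_{\mu-j\alpha_a}=0
$$
for all $\gamma$ and $(a,j)$. Thus $D(\gamma)_\mu$ does not change when
finitely many entries of $\gamma$ are altered.

Given $\gamma$ and $l\ge\hgt\mu$, let $\gamma[l]$ be the array whose $(a,j)$
entry is $\mu_a-1$ for $j\le l$ and $\gamma^{(a)}_\infty$ for $j>l$. It differs
from $\gamma$ in finitely many entries, and $F(\gamma[l])_\mu=0$ by
{\sc Lemma} \ref{lem:zero}(i). Hence
\begin{equation}\label{eq:D}
D(\gamma)_\mu=D(\gamma[l])_\mu=-G(\gamma[l])_\mu .
\end{equation}
With $c_a=\gamma^{(a)}_\infty-\mu_a+1$, which does not depend on $l$, we have
\begin{align*}
\gamma[l]&=\sum_a\bigl((\mu_a-1)g_{a,1}+c_a(g_{a,l+1}-g_{a,l})\bigr),\\
G(\gamma[l])&=\Delta\prod_a\bigl(R^{(a)}_1\bigr)^{\mu_a-1}
\bigl(v^{(a)}_l\bigr)^{c_a}.
\end{align*}
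The series $v^{(a)}_l$ have constant term $1$, so $G(\gamma[l])_\mu$ is a fixed
polynomial in finitely many of their coefficients. By
{\sc Lemma} \ref{lem:conv} it tends, as $l\to\infty$, to the coefficient in
{\sc Lemma} \ref{lem:zero}(ii), which is $0$. Now (\ref{eq:D}) gives
$D(\gamma)_\mu=0$.
\end{proof}

\subsubsection{Multiplicities}
Let $\gamma$ correspond to $\nu$ by (\ref{eq:nu}). By (A), the left side of
(\ref{eq:main}) is a finite sum $\sum_{\la\in\Pp}d_\la\ch V(\la)$. Multiplying
by $e^{\rh}\Delta$ and using (\ref{eq:weyl}) and (\ref{eq:G}), we get
\begin{equation}\label{eq:last}
e^{\omega+\rh}\,G(\gamma)
=\sum_{\la\in\Pp}d_\la\sum_w\det w\;e^{w(\la+\rh)} .
\end{equation}
For $\la\in\Pp$, the coefficient of $e^{\la+\rh}$ on the right is $d_\la$.
So by {\sc Proposition} \ref{pr:FG},
$$
d_\la=G(\gamma)_{\omega-\la}=F(\gamma)_{\omega-\la}=N(\nu,\la),
$$
and this is zero unless $\omega-\la\in\Qp$. {\sc Theorem} \ref{th:main} is
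proved. \qed

\begin{remark}
{\sc Proposition} \ref{pr:FG} also covers non-dominant weights. Together with
(\ref{eq:last}) it gives $N(\nu,w(\la+\rh)-\rh)=\det w\;N(\nu,\la)$ for every
weight $\la$, a symmetry noted in \cite[section 8]{HKOTY}. The case $\gamma=0$
is the denominator formula $F(0)=\Delta$, which therefore needs no separate
argument.
\end{remark}

\begin{remark}
Property (C) was used only through {\sc Lemma} \ref{lem:conv}. In \cite{KN,H}
it is replaced by the existence of $\lim_jR^{(a)}_j$ in $\CC[[y]]$. That lemma
is then immediate, and the whole proof is algebraic.
\end{remark}

\end{document}
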